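\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathptmx}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\TV}{d_{\mathrm{TV}}}

\title{A Short Proof of the Exponential Lower Bound for\\ Spectral Density Estimation on Unweighted Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the task of estimating the spectral density of an unweighted graph, to error $\eps$ in the Wasserstein-1 distance, from random walks with uniformly random starting points. Peng et al.\ [COLT 2026] proved that this takes $2^{\Omega(1/\eps^{1/6})}$ steps, using eigenvalue rigidity for random regular graphs. Li, Liao and Yang [arXiv 2026] then obtained the optimal bound $2^{\Omega(1/\eps)}$, even for adaptive algorithms, using self-dual codes and finite geometry.

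We give an elementary two-page proof of the theorem of Peng et al., with the optimal bound $2^{\Omega(1/\eps)}$. The hard instances are disjoint cycles together with one vertex adjacent to all the others. The analysis consists of a parity count of eigenvalues and two union bounds.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a simple unweighted graph without isolated vertices, with adjacency matrix $A_G$ and degree matrix $D_G$. Its \emph{spectral density} $\rho_{N_G}$ is the probability measure that gives mass $1/|V|$ to each eigenvalue of $N_G=D_G^{-1/2}A_GD_G^{-1/2}$, counted with multiplicity. In \emph{spectral density estimation (SDE)}, one must output an \emph{$\eps$-approximation} of $\rho_{N_G}$, meaning a probability measure within Wasserstein-1 distance $\eps$ of it.

\paragraph{Sublinear-time algorithms for SDE}
In the \emph{non-adaptive random walk model}, an algorithm sees the vertices visited by $m$ independent random walks of length $T$, each from a uniformly random start. Cohen-Steiner, Kong, Sohler and Valiant~\cite{CKSV18} showed that $m\cdot T=2^{O(1/\eps)}$ suffices, whatever the size of the graph. Jin, Musco, Sidford and Singh~\cite{JMSS23} proved a lower bound of $2^{\Omega(1/\eps)}$ for weighted graphs, and asked whether the weights can be removed.

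We know of two answers. Peng, Wang, Yang and Yang~\cite{PWYY26} proved the bound $2^{\Omega(1/\eps^{1/6})}$ for Cartesian products of cycles with a random regular graph. Their proof combines the rigidity theorem of~\cite{HMY24}, estimates at the edge of the Kesten--McKay law, and a coupling that maintains an isomorphism between two explored trees. Li, Liao and Yang~\cite{LLY26} proved the bound $2^{\Omega(1/\eps)}$ for algorithms with adaptive degree and neighbor queries, which implies the same bound for random walks. They use quotients of the hypercube by random self-dual codes, and their coupling rests on counting Lagrangian and totally singular subspaces of a quadratic space over $\mathbb{F}_2$.

\paragraph{Our contribution}
We show that the random walk lower bound needs none of these tools.

\begin{theorem}\label{thm:main}
Let $0<\eps\le 1/60$. Suppose that an algorithm receives the transcript of $m$ random walks of length $T$ from uniformly random vertices of an unweighted graph $G$, and that for every $G$ it outputs an $\eps$-approximation of $\rho_{N_G}$ with probability at least $3/4$. Then
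\[
m\cdot T>2^{1/(10\eps)} .
\]
\end{theorem}

Since $1/\eps\ge 1/\eps^{1/6}$, this contains \cite[Theorem~1.1]{PWYY26}, with $\eps_0=1/60$ and $c=1/10$. The order of the exponent is already known from~\cite{LLY26}, so the contribution is the proof. It takes up Sections~\ref{sec:hard}--\ref{sec:together} and quotes only the two textbook facts in Section~\ref{sec:pre}.

\subsection{Technical overview}

We start from the weighted instances of~\cite{JMSS23}. The spectral densities of a union of $\ell$-cycles and a union of $2\ell$-cycles are at distance $\Theta(1/\ell)$. Jin et al.\ add a complete graph of small weight, so that at every step the walk jumps to a uniformly random vertex with constant probability. The walk is then unlikely to stay on a cycle for $\ell$ steps. If there are many cycles, it is also unlikely to land on the same one twice. Hence it does not learn the length of any cycle.

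\paragraph{Our approach.}
The same jump can be made in two steps without weights. We add one vertex, the \emph{hub}, and join it to all the others. From a cycle the walk moves to the hub with probability $1/3$, and from the hub it moves to a uniformly random cycle vertex. Two things must be checked.
\begin{enumerate}
\item \emph{The spectra stay far apart.} The hub rescales the spectrum and otherwise affects just two eigenvalues, in the same way for both instances. Below any threshold in $(-2,2)$, a pair of $\ell$-cycles has an even number of adjacency eigenvalues and a $2\ell$-cycle has an odd number. This gives distance $\Omega(1/\ell)$.
\item \emph{The transcripts are close.} We describe each group of $2\ell$ vertices by $\ell$ random bits, whose parity decides between two short cycles and one long cycle. A step of the walk reads at most one bit, and any $\ell-1$ of the bits are independent of the parity. No relabeling of the vertices is needed.
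\end{enumerate}

\paragraph{Remark}
Theorem~\ref{thm:main}, like \cite[Theorem~1.1]{PWYY26}, places no restriction on degrees. The instances of~\cite{PWYY26} are nevertheless regular of constant degree. Appendix~\ref{sec:regular} recovers this feature: with an expander in place of the hub, the same argument gives $2^{\Omega(1/\eps)}$ for $8$-regular graphs. We do not reprove the adaptive bound of~\cite{LLY26}. As with the instances of~\cite{PWYY26}, an adaptive algorithm can tell ours apart by tracing a cycle.

\subsection{Related work}

Algorithms for SDE whose cost is polynomial in $1/\eps$ and about linear in $|V|$ appear in~\cite{BKM22,JKMSS24}.

The closest earlier argument is that of~\cite{JMSS23}. We take from it the two cycle lengths, the idea of random jumps, and the two events in Lemma~\ref{lem:bad}. Routing uniform jumps through an extra state is a familiar device in work on PageRank~\cite{LM04}. Our bits describe a $2$-lift of a cycle, and the appendix uses the usual splitting of the spectrum of a $2$-lift~\cite{BL06}. Parities that stay hidden until a cycle is closed are a standard source of query lower bounds; see~\cite{GR02,CKKMP18}. The use of an expander and of the projected walk in the appendix follows~\cite{PWYY26}.

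\section{Preliminaries}\label{sec:pre}

We write $[n]=\{1,\dots,n\}$ and $\Z_r=\Z/r\Z$. A \emph{transcript} is the array $(v_{k,t})_{k\in[m],\,0\le t\le T}$, where $v_{k,t}$ is the position of walk $k$ at time $t$. We assume $m,T\ge1$, since otherwise the transcript does not depend on the edges. Total variation distance is denoted by $\TV$.

\begin{definition}
For probability measures $\rho,\rho'$ on $\R$, the distance $W_1(\rho,\rho')$ is the infimum of $\mathbf{E}|Y-Y'|$ over all couplings of $Y\sim\rho$ and $Y'\sim\rho'$.
\end{definition}

\begin{fact}[see \cite{PZ19}]\label{fact:cdf}
If $\rho,\rho'$ have cumulative distribution functions $F,F'$, then $W_1(\rho,\rho')=\int_\R|F(t)-F'(t)|\,dt$.
\end{fact}

\begin{fact}[see \cite{BH12}]\label{fact:cycle}
A cycle on $r\ge3$ vertices has adjacency eigenvalues $2\cos(2\pi j/r)$ for $j=0,\dots,r-1$.
\end{fact}

\section{The hard instances}\label{sec:hard}

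\begin{definition}[Hard instances]\label{def:hard}
Let $\ell\ge3$ and $n\ge1$ be integers, and let $U=[n]\times\Z_\ell\times\Z_2$. For a matrix of bits $x\in\Z_2^{[n]\times\Z_\ell}$, let $R_x$ be the $2$-regular graph on $U$ with edges
\[
(a,i,b)\sim(a,\,i+1,\,b+x_{a,i})\qquad\text{for all }(a,i,b)\in U .
\]
Let $G_x$ be the graph on $V=U\cup\{h\}$ obtained from $R_x$ by joining a new vertex $h$ to every vertex of $U$. For $\sigma\in\{0,1\}$, let $X_\sigma$ be the set of matrices $x$ in which every row sums to $\sigma$ modulo $2$.
\end{definition}

Each $G_x$ is simple, connected and unweighted. We call $\{a\}\times\Z_\ell\times\Z_2$ the $a$-th \emph{block}. For $x\in X_\sigma$, following $\ell$ edges of $R_x$ in the direction of increasing $i$ leads from $(a,i,b)$ to $(a,i,b+\sigma)$. So every block induces two $\ell$-cycles if $x\in X_0$, and one $2\ell$-cycle if $x\in X_1$. In particular, the graphs $G_x$ with $x\in X_\sigma$ are all isomorphic. We write $\rho_\sigma$ for their common spectral density.

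\section{Large $W_1$-distance between the two spectral densities}\label{sec:distance}

\begin{lemma}\label{lem:distance}
We have $W_1(\rho_0,\rho_1)>\frac1{2\ell}$.
\end{lemma}

\begin{proof}
Every vertex of $U$ has degree $3$ in $G_x$. Hence $N_{G_x}$ acts as $A_{R_x}/3$ on the space of vectors that vanish at $h$ and sum to zero, and it preserves this space because $R_x$ is regular. The orthogonal complement has the orthonormal basis $\mathbf 1_{\{h\}}$, $\mathbf 1_U/\sqrt{|U|}$, in which $N_{G_x}$ acts as
\[
\begin{pmatrix}0&1/\sqrt3\\ 1/\sqrt3&2/3\end{pmatrix},
\]
with eigenvalues $1$ and $-1/3$. So for every $x$, the spectrum of $N_{G_x}$ is that of $A_{R_x}/3$, with one copy of $2/3$ removed and with $1$ and $-1/3$ inserted.

For $x\in X_\sigma$, let $M_\sigma(t)$ be the number of adjacency eigenvalues of one block that are at most $t$. Let $F_\sigma$ be the cumulative distribution function of $\rho_\sigma$. The removed and inserted eigenvalues cancel in the difference, so
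\[
F_0(t)-F_1(t)=\frac{n}{2n\ell+1}\bigl(M_0(3t)-M_1(3t)\bigr).
\]
Now $M_0(t)$ is even, since it counts eigenvalues of two copies of one graph. By Fact~\ref{fact:cycle}, the least eigenvalue $-2$ of the $2\ell$-cycle is simple, and each of its eigenvalues in $(-2,2)$ has multiplicity two. Thus $M_1(t)$ is odd for $t\in(-2,2)$, and
\begin{equation}\label{eq:parity}
|M_0(t)-M_1(t)|\ge1\qquad\text{for all }t\in(-2,2).
\end{equation}
Restricting the integral in Fact~\ref{fact:cdf} to $(-2/3,2/3)$ gives $W_1(\rho_0,\rho_1)\ge\frac43\cdot\frac{n}{2n\ell+1}>\frac1{2\ell}$.
\end{proof}

\section{Indistinguishability of the hard instances}\label{sec:indist}

Let $\D_\sigma$ be the distribution of the transcript when $x$ is drawn uniformly from $X_\sigma$ and all $m$ walks are run on $G_x$.

We generate the walks from a \emph{seed} $\omega$ that is independent of $x$. For each $k\in[m]$, the seed contains a vertex $z_{k,0}\in V$, vertices $z_{k,1},\dots,z_{k,T}\in U$, and moves $s_{k,1},\dots,s_{k,T}\in\{\mathsf{right},\mathsf{left},\mathsf{hub}\}$. All of these are uniform and independent. Walk $k$ starts at $v_{k,0}=z_{k,0}$. If $v_{k,t-1}=h$, then $v_{k,t}=z_{k,t}$. If $v_{k,t-1}=(a,i,b)$, then
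\[
v_{k,t}=\begin{cases}
(a,\,i+1,\,b+x_{a,i})&\text{if }s_{k,t}=\mathsf{right},\\
(a,\,i-1,\,b+x_{a,i-1})&\text{if }s_{k,t}=\mathsf{left},\\
h&\text{if }s_{k,t}=\mathsf{hub}.
\end{cases}
\]
For every $x$, this produces $m$ independent random walks on $G_x$ with uniform starts.

A right or left step \emph{reads} one entry of $x$. The value read affects only the third coordinate of the walk, and that coordinate has no influence on the first two or on the times spent at $h$. Therefore the set $I(\omega)\subseteq[n]\times\Z_\ell$ of positions read by the $m$ walks depends on $\omega$ alone. Call $\omega$ \emph{bad} if $I(\omega)$ contains a whole row $\{a\}\times\Z_\ell$.

\begin{lemma}\label{lem:tv}
We have $\TV(\D_0,\D_1)\le\Pr[\omega\text{ is bad}]$.
\end{lemma}

\begin{proof}
Fix a seed $\omega$ that is not bad. The transcript is then a function of the entries of $x$ in $I(\omega)$. For uniform $x\in X_\sigma$ the rows are independent, and any $\ell-1$ entries of a row are independent uniform bits. So the entries in $I(\omega)$ are independent uniform bits for both values of $\sigma$, and the two conditional distributions of the transcript coincide. Averaging over $\omega$ proves the lemma.
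\end{proof}

\begin{lemma}\label{lem:bad}
We have $\Pr[\omega\text{ is bad}]\le 2(mT)^2/n+mT\,(2/3)^\ell$.
\end{lemma}

\begin{proof}
Consider the following two events.

\medskip
\noindent\textbf{Event 1:} No two of the $m(T+1)$ samples $z_{k,t}$ lie in the same block.

\noindent\textbf{Event 2:} In each walk, any $\ell$ consecutive moves $s_{k,t+1},\dots,s_{k,t+\ell}$ include $\mathsf{hub}$.
\medskip

There are $\binom{m(T+1)}2\le2(mT)^2$ pairs of samples, and each pair shares a block with probability at most $1/n$. So Event~1 fails with probability at most $2(mT)^2/n$. There are at most $mT$ windows of $\ell$ consecutive moves, so Event~2 fails with probability at most $mT(2/3)^\ell$.

Suppose that both events hold. If walk $k$ enters a block at time $t$, either by starting there or from the hub, then it does so at $z_{k,t}$. By Event~1, each block is therefore entered at most once by all the walks together. By Event~2, the walk that enters it takes at most $\ell-1$ steps inside it. Hence at most $\ell-1$ entries of each row are read, and $\omega$ is not bad.
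\end{proof}

\section{Putting things together: Proof of Theorem~\ref{thm:main}}\label{sec:together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\ell=\lfloor 1/(4\eps)\rfloor\ge15$ and $n=3^\ell$. Lemma~\ref{lem:distance} gives $W_1(\rho_0,\rho_1)>2\eps$, so no output is within $\eps$ of both $\rho_0$ and $\rho_1$. The algorithm succeeds with probability at least $3/4$ on every $G_x$. Its output is thus within $\eps$ of $\rho_0$ with probability at least $3/4$ under $\D_0$, and at most $1/4$ under $\D_1$. Together with Lemmas~\ref{lem:tv} and~\ref{lem:bad}, this gives
\[
\frac12\le\TV(\D_0,\D_1)\le\frac{2(mT)^2}{3^\ell}+mT\Bigl(\frac23\Bigr)^{\ell}.
\]
If $mT\le\frac14(3/2)^\ell$, the right side is at most $\frac18+\frac14<\frac12$, a contradiction. Hence
\[
mT>\frac14\Bigl(\frac32\Bigr)^{\ell}\ge\frac16\Bigl(\frac32\Bigr)^{1/(4\eps)}\ge2^{1/(10\eps)},
\]
where the last step uses $\frac14\log_2\frac32>0.146$ and $0.046/\eps\ge2.76>\log_26$.
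\end{proof}

\appendix

\section{Regular instances of constant degree}\label{sec:regular}

This appendix is not used in the proof of Theorem~\ref{thm:main}. It shows that the method does not depend on a vertex of large degree.

\begin{theorem}\label{thm:regular}
There are constants $c,\eps_0>0$ such that for $0<\eps<\eps_0$, an algorithm as in Theorem~\ref{thm:main} needs $m\cdot T>2^{c/\eps}$ even if it has to succeed only on simple $8$-regular graphs.
\end{theorem}

The one extra ingredient is the existence of cubic expanders. Any fixed spectral gap would do, and we quote the following form to have explicit numbers.

\begin{fact}[\cite{MSS15}]\label{fact:expander}
There are arbitrarily large simple $3$-regular graphs whose second largest adjacency eigenvalue is at most $2\sqrt2$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Assume $\eps\le1/27$ and let $\ell=\lfloor1/(9\eps)\rfloor\ge3$. Let $H$ be a graph from Fact~\ref{fact:expander} on vertex set $[n]$, where $n\ge2^\ell$. Form $G'_x$ from $R_x$ by adding the edges
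\[
(a,i,b)\sim(a',i,b')\qquad\text{for all }\{a,a'\}\in E(H),\ i\in\Z_\ell,\ b,b'\in\Z_2 .
\]
This is a simple $8$-regular graph on $U$. If $B$ is the adjacency matrix of the added edges, then $N_{G'_x}=(A_{R_x}+B)/8$.

\medskip\noindent\textbf{Spectral distance.}
Split $\R^U=L^+\oplus L^-$, where $L^\pm$ consists of the vectors $f$ with $f(a,i,1)=\pm f(a,i,0)$ for all $a,i$. Both $A_{R_x}$ and $B$ commute with flipping the third coordinate, so they preserve $L^+$ and $L^-$. On $L^-$ we have $B=0$, and on $L^+$ neither operator depends on $x$. So the spectrum of $A_{R_x}+B$ arises from that of $A_{R_x}$ by removing one multiset and inserting another, both independent of $x$. As in Lemma~\ref{lem:distance}, the cumulative distribution functions of $\rho_{N_{G'_x}}$ for $x\in X_0$ and for $x\in X_1$ therefore differ by $(M_0(8t)-M_1(8t))/(2\ell)$. By~\eqref{eq:parity}, the two spectral densities are at distance at least $1/(4\ell)>2\eps$.

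\medskip\noindent\textbf{Indistinguishability.}
The seed now gives each walk a uniform start in $U$ and $T$ moves, each uniform among eight options. Two options are $\mathsf{right}$ and $\mathsf{left}$, as before. The other six are the pairs $(j,b')\in[3]\times\Z_2$. Such a pair leads from $(a,i,b)$ to $(a',i,b')$, where $a'$ is the $j$-th neighbor of $a$ in $H$. The positions read again depend on the seed alone, so Lemma~\ref{lem:tv} holds with the same proof.

If the seed is bad, then at least $\ell$ steps are taken inside some block. That block is visited either by two different walks, or by one walk at two times at least $\ell$ apart. The first coordinate of a walk is a Markov chain with symmetric transition matrix $P=(\mathrm{Id}+A_H)/4$, and it is uniform on $[n]$ at every time. Apart from one eigenvalue $1$, the spectrum of $P$ lies in $[-\frac12,\frac{1+2\sqrt2}4]\subset[-\theta,\theta]$, where $\theta=0.96$. At any two given times, two different walks are in the same block with probability $1/n$. One walk is in the same block at times $t$ and $t+r$, where $r\ge\ell$, with probability
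\[
\frac1n\operatorname{tr}(P^{r})\le\frac1n+\theta^{\ell}\le2\theta^\ell .
\]
A union bound over at most $2(mT)^2$ pairs shows that the seed is bad with probability at most $4(mT)^2\theta^\ell$.

\medskip\noindent\textbf{Conclusion.}
As in Section~\ref{sec:together}, a successful algorithm forces $4(mT)^2\theta^\ell\ge\frac12$. Thus $mT\ge\theta^{-\ell/2}/\sqrt8=2^{\Omega(1/\eps)}$.
\end{proof}

\end{document}
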